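\documentclass{article}

\newtheorem{fed}{\textbf{Definition}}[section]
\newtheorem{thm}[fed]{\textbf{Theorem}}
\newtheorem{lemma}[fed]{\textbf{Lemma}}
\newtheorem{rem}[fed]{\textbf{Remark}}
\newtheorem{prop}[fed]{\textbf{Proposition}}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\title{Consecutive collision orbits in the circular restricted three-body problem at every Jacobi energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Frauenfelder and Zhao proved that, below the first critical value, the planar circular restricted three-body problem has a periodic collision orbit or infinitely many consecutive collision orbits. We prove this alternative in the spatial problem for every mass ratio and every Jacobi energy. This includes the levels which are noncompact, singular, or not of contact type. At every negative energy we show moreover that any two points near a primary are joined by infinitely many regularized trajectories. In the planar problem we obtain the alternative for almost every energy. At all energies $c\geq-(1-\mu)^2$, where $\mu$ is the smaller mass, we find infinitely many planar consecutive collision orbits with no alternative. Our substitute for the contact condition is a Morse index estimate which comes from the harmonicity of the Newtonian potential.
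\end{abstract}

\section{Introduction}

The aim of this note is to find orbits from collision to collision in the circular restricted three-body problem with no restriction on the masses or on the Jacobi energy.

H\'enon \cite{henon} studied such orbits as trajectories of a probe which leaves a planet and comes back to it. They are also the limiting case of close flybys. Frauenfelder and Zhao \cite{fz} regarded them as an instance of the problem, stressed by Hofer, of travelling from $A$ to $B$. They showed that below the first critical value each bounded component of the planar problem carries a periodic collision orbit or infinitely many consecutive collision orbits. Their proof uses Floer homology, and it rests on the fact that these components are compact and of contact type \cite{afkp}. The contact property persists slightly above the first critical value, also in space \cite{afkp,cjk}. For the planar problem in that range, collision orbits were found by Kang and Ruck \cite{kr} and by Bro\'ci\'c and Frauenfelder \cite{bf}.

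The other existence results known to us concern small mass ratios \cite{gls}, very low energies \cite{sors}, or particular parameters treated with a computer \cite{ckm,pasiut}. Action minimization works for all masses \cite{cy}, but it prescribes the duration of the orbit and not its Jacobi energy. Travelling from $A$ to $B$ at a prescribed energy is known as the two-boost problem. It has been solved at high energy for smooth models of the restricted problem \cite{cfmw,wis}.

At a general energy there are two obstacles. The satellite can escape to infinity, so the energy hypersurface is not compact. More seriously, Nicholls \cite{nicholls} showed that for energies between $-\sqrt2$ and $0$ and small mass ratios it is in general not of contact type. The action of an orbit then no longer controls its period.

We control the period by the Morse index instead. In three dimensions the Newtonian potential is harmonic, so the tidal matrix has trace zero, and it never vanishes. This forces every complete orbit to have a negative second variation. It is the Newtonian form of the focusing argument of Hawking and Penrose \cite{hp}. An orbit of bounded index can therefore spend only a bounded time near the primaries, and at negative energy the time spent far away contributes negative action. The idea of recovering compactness from an index bound is due, for magnetic flows of positive Ricci curvature, to Bahri and Taimanov \cite{bt}; see also \cite{assenza}.

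\section{Consecutive collision orbits}

We use rotating coordinates with the center of mass at the origin. The primaries $O=(-\mu,0,0)$ and $E=(1-\mu,0,0)$ have masses $1-\mu$ and $\mu$, where $0<\mu<1$. Write $r_O=|q-O|$, $r_E=|q-E|$ and $Jq=(-q_2,q_1,0)$. The Hamiltonian is
$$H(q,p)=\tfrac12|p|^2-\langle p,Jq\rangle-U(q),\qquad U=\frac{1-\mu}{r_O}+\frac{\mu}{r_E},$$
with $q\in\R^3\setminus\{O,E\}$ and $p\in\R^3$. Its value $c$ is the Jacobi energy, and its first critical value is less than $-3/2$. The planar problem is the restriction to $q_3=p_3=0$.

\begin{fed}
A \emph{consecutive collision orbit} is a solution $q\colon(0,\tau)\to\R^3\setminus\{O,E\}$, with $\tau<\infty$, which tends to a primary as $t\to0$ and to a primary as $t\to\tau$.
\end{fed}

Below the first critical value the two primaries in this definition necessarily agree, so in the plane it is the definition of \cite{fz}. A solution continued through its collisions is called a \emph{regularized orbit}. A \emph{periodic collision orbit} is a periodic regularized orbit with at least one collision. Our main result is the following.

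\begin{thm}\label{main}
For every $0<\mu<1$ and every $c\in\R$, the spatial circular restricted three-body problem has a periodic collision orbit of Jacobi energy $c$ or infinitely many consecutive collision orbits of Jacobi energy $c$.
\end{thm}

For negative energies this comes from the case $A=B=O$ of a result on travelling from $A$ to $B$.

\begin{thm}\label{travel}
For every $0<\mu<1$ and every $c<0$ there is $\rho>0$ such that any two points $A,B\in\R^3$ within distance $\rho$ of $O$ are joined by regularized orbits of Jacobi energy $c$ whose action and duration are arbitrarily large.
\end{thm}

\begin{rem}
Replacing $\mu$ by $1-\mu$ gives the same statement near $E$. Some restriction on $A$ and $B$ is needed, since for $c<0$ the Hill region is not all of $\R^3$.
\end{rem}

For the planar problem we label the primaries so that $E$ is the lighter one.

\begin{thm}\label{planar}
Let $0<\mu\leq1/2$.
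\begin{description}
\item[(i)] Let $c\geq-(1-\mu)^2$. For every sufficiently large integer $n$ there is a planar consecutive collision orbit of energy $c$ from $E$ to $E$ which avoids the segment $[O,E]$ and winds $n$ times around it. In particular there are infinitely many consecutive collision orbits.
\item[(ii)] For almost every $c\in\R$ the planar problem has a periodic collision orbit or infinitely many consecutive collision orbits of energy $c$.
\end{description}
\end{thm}

In Section~\ref{sreg} we regularize both collisions at once. In Section~\ref{schords} we treat negative energies by a minimax argument, and in Section~\ref{swind} we treat the energies $c\geq-(1-\mu)^2$ by minimizing between barriers.

\section{The Kustaanheimo--Stiefel regularization}\label{sreg}

We need a global form of the Kustaanheimo--Stiefel map \cite{ks}, of the kind used by Bolotin and Negrini \cite{bn} for fixed centers. The Hopf map
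$$\kappa\colon\C^2\to\R^3,\qquad \kappa(u)=\big(|u_1|^2-|u_2|^2,\ 2\,\mathrm{Re}\,u_1\bar u_2,\ 2\,\mathrm{Im}\,u_1\bar u_2\big)$$
satisfies $|\kappa(u)|=|u|^2$. At $u\neq0$ its differential annihilates $iu$ and stretches the orthogonal complement by the factor $2|u|$. Put
$$X=\big\{(u,v)\in\C^2\times\C^2:\ O+\kappa(u)=E+\kappa(v)\big\}\big/S^1,$$
where $S^1$ acts diagonally. Since $u$ and $v$ never vanish together, $X$ is a smooth four-manifold. The map $\pi\colon X\to\R^3$, $\pi[u,v]=O+\kappa(u)$, is proper. Its fibres are the orbits of the circle action $e^{i\alpha}[u,v]=[e^{i\alpha}u,v]$, whose generator we call $\xi$. This action is free except for two fixed points $x_O$ and $x_E$ over the primaries. In suitable charts around them it is multiplication by $e^{\pm i\alpha}$ on $\C^2$. We write $-[u,v]=[-u,v]$, and we regard functions of $q$ as functions on $X$.

The functions $r_O=|u|^2$ and $r_E=|v|^2$ are smooth on $X$, and $r_Or_E(1+U)$ is smooth and positive. Hence
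$$f=\frac1{1+U}\colon X\to[0,1)$$
is smooth, and it vanishes exactly at the fixed points. Call a vector \emph{horizontal} if it is orthogonal to $\xi$. On horizontal vectors, the metric which $X$ inherits from $\C^4$ equals $\frac14(r_O^{-1}+r_E^{-1})|dq|^2$. We multiply this metric by $4r_Or_E(1+U)/(r_O+r_E)$. The result is a complete invariant metric on $X$ which equals $|dq|^2/f$ on horizontal vectors.

Let $Z$ be the vector field dual to the one-form $\theta=\pi^*\langle Jq,dq\rangle$. It is smooth and horizontal, it vanishes at the fixed points, and $d\pi(Z)=fJq$. For a given $c$ we define a smooth invariant Lagrangian on $X$ by
$$L(x,x')=\tfrac12|x'+Z|^2+W,\qquad W=f\,(U+c)=1-(1-c)f.$$
Its time is called $s$. Along its solutions the momentum $\langle x',\xi\rangle$ and the energy
$$K=\tfrac12|x'|^2-\tfrac12|Z|^2-W$$
are conserved. For $\eps\geq0$, an \emph{$\eps$-orbit} is a solution with momentum zero and $K=\eps$.

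Given a horizontal path $x$, put $q=\pi(x)$, introduce the physical time by $dt=f\,ds$, and set $p=\dot q+Jq$. Away from the fixed points we have
\begin{equation}\label{lag}
(L+\eps)\,ds=\big(\tfrac12|p|^2+(1+\eps)U+c+\eps\big)\,dt,\qquad K-\eps=f\,(H-\eps U-c-\eps).
\end{equation}
Reduction at momentum zero therefore shows that $\eps$-orbits project to the orbits of $H-\eps U$ with energy $c+\eps$. In the inertial frame the position $y(t)$ of such an orbit satisfies
\begin{equation}\label{newton}
\ddot y=(1+\eps)\nabla U_t(y),\qquad |y|=|q|,\qquad|\dot y|=|p|,
\end{equation}
where $U_t$ is the Newtonian potential of the moving primaries.

The projections of the $0$-orbits are the regularized orbits of energy $c$. A collision-free arc determines its lift up to the circle action, and hence determines its continuation through all collisions.

\begin{lemma}\label{complete}
Every $\eps$-orbit is defined for all $s\in\R$ and has nonzero speed at the fixed points. Each $s$-interval of length one takes physical time at least $t_0$, where $t_0>0$ depends only on $\mu,c,\eps$.
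\end{lemma}
\textbf{Proof: }The equation $K=\eps$ bounds the speed over compact subsets of $X$, and it gives $|x'|^2=2+2\eps$ at the fixed points. Escape in finite time is impossible, because $dt\leq ds$ and the force in (\ref{newton}) is bounded for $|y|\geq2$. In $\{|q|\geq2\}$ we have $f\geq1/2$. The arcs of length one which meet $\{|q|\leq2\}$ form a compact family, and $\int f\,ds>0$ on each of them. \hfill$\square$
\\ \\
Complex conjugation of $u$ and $v$ is a symmetry of $L$ which covers $q_3\mapsto-q_3$. Its fixed set $X_\R$ consists of the classes of real pairs and carries the planar problem. If we identify $\R^2$ with $\C$, then $\kappa$ becomes squaring, and the real pairs are $(\cos\frac w2,\,i\sin\frac w2)$ with $w\in\C$. Thus
\begin{equation}\label{elliptic}
X_\R=\C/2\pi\Z,\qquad q=\tfrac12-\mu+\tfrac12\cos w,
\end{equation}
and the involution $x\mapsto-x$ is $w\mapsto-w$.

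\section{Existence of chords}\label{schords}

Throughout this section $c<0$. In particular $W\geq c$.

\subsection{Chords}

Let $A,B\in\R^3$ with $|A|,|B|\leq2$. Denote by $\M(A,B)$ the space of $H^1$-paths $x\colon[0,S]\to X$ from $\pi^{-1}(A)$ to $\pi^{-1}(B)$, where $S>0$ is arbitrary. Rescaling the paths to $[0,1]$ makes it the product of a Hilbert manifold with $(0,\infty)$. We use the $H^1$-metric on the first factor and $dS^2/S^2$ on the second, so that $\M(A,B)$ is complete. Let $\M_\R\subset\M(O,O)$ be the submanifold of loops in $X_\R$. The \emph{action} is
$$\A(x)=\int_0^SL(x,x')\,ds.$$
It is additive under concatenation, which we write as a product. Concatenation is continuous, also when one factor has bounded speed and its duration tends to zero.

\begin{fed}
An \emph{$\eps$-chord} is an element of $\M(A,B)$ which is an arc of an $\eps$-orbit. A \emph{chord} is a $0$-chord.
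\end{fed}

The $\eps$-chords are exactly the critical points of $\A+\eps S$. Indeed, varying $S$ gives $K=\eps$. The boundary condition says that the momentum vanishes, and at a fixed point this holds automatically. We write $\ind(x)$ for the Morse index of $\A+\eps S$ at an $\eps$-chord $x$.

\begin{thm}\label{chords}
\begin{description}
\item[(i)] For every $c<0$ there is $\rho\in(0,1)$ such that, if $|A-O|\leq\rho$ and $|B-O|\leq\rho$, then $\M(A,B)$ contains chords of arbitrarily large action.
\item[(ii)] For almost every $c<0$ the space $\M_\R$ contains chords of arbitrarily large action.
\end{description}
\end{thm}

We use some standard properties of Lagrangians which are quadratic in the velocity \cite{abb,asselle}. The action is smooth, and its Hessians are Fredholm with finite index. A sequence of bounded action has a convergent subsequence, provided that the paths stay in a compact subset of $X$, that $S$ stays in a compact subset of $(0,\infty)$, and that the differential of $\A$ at fixed $S$ tends to zero.

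Let $\chi(z)=e^{z-1/z}$ for $z>0$ and $\chi(z)=0$ for $z\leq0$. Then $0\leq\chi\leq\chi'$. For $\Lambda>1$ we define the penalized action
$$\A_\Lambda=\A+\chi(S-\Lambda).$$

\begin{lemma}\label{ps}
On $\M(A,B)$ and on $\M_\R$, a Palais--Smale sequence of $\A$ at a positive level has a convergent subsequence if $S$ is bounded above along it. The functional $\A_\Lambda$ satisfies the Palais--Smale condition at all positive levels.
\end{lemma}
\textbf{Proof: }Since $\A\geq cS$, an upper bound on $\A_\Lambda$ bounds $S$. So in both cases $S$ is bounded, and so is $\int|x'+Z|^2ds\leq2(\A-cS)$. Because $d\pi(Z)$ is orthogonal to $q$, the derivative of $|q|$ is at most $|x'+Z|$. Hence the paths stay in a compact set.

It remains to exclude $S\to0$. If $\hat x$ is the rescaled path, then
$$\A=\frac1{2S}\int_0^1|\hat x'|^2+\int\hat x^*\theta+S\int_0^1\big(W+\tfrac12|Z|^2\big).$$
For small $S$ the bound on $\A$ gives $\int|\hat x'|^2=O(S)$, and therefore $S\,\partial_S\A=-\A+O(\sqrt S)$. The left hand side tends to zero along a Palais--Smale sequence, so the level would be zero. \hfill$\square$

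\subsection{The Morse index}

Let $x$ be an $\eps$-orbit and $I=[s_1,s_2]$. Then $x|_I$ is a critical point of $\A+\eps S$ among the paths of arbitrary duration from $x(s_1)$ to the circle orbit of $x(s_2)$. We call $x|_I$ \emph{unstable} if the Hessian at this critical point takes a negative value.

\begin{lemma}\label{focus}
Every $\eps$-orbit $x\colon\R\to X$ has an unstable arc.
\end{lemma}
\textbf{Proof: }Suppose first that $x$ meets a fixed point, say at $s=0$, and let $I=[-1,1]$. Rotating $x|_{[0,1]}$ by $e^{i\alpha}$, while keeping $x|_{[-1,0]}$ fixed, does not change the action. So the Hessian vanishes on the field which is $0$ for $s\leq0$ and $\xi(x(s))$ for $s\geq0$. If the Hessian were nonnegative, this field would lie in its kernel and would be smooth. But its derivative jumps at $s=0$ from $0$ to $\pm ix'(0)\neq0$. Hence $x|_I$ is unstable. (That collisions cost Morse index in space goes back to Tanaka \cite{tanaka}.)

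Suppose now that $x$ avoids the fixed points. By Lemma~\ref{complete} the solution $y$ of (\ref{newton}) is defined for all $t\in\R$. Let $\eta\colon\R\to\R^3$ be smooth with compact support. We lift the paths $y+\lambda\eta$, seen in the rotating frame, horizontally from a common initial point and parametrize them by $s$. Their end points lie on one circle orbit. By (\ref{lag}) the second derivative of $\A+\eps S$ along this family is
$$Q(\eta)=\int\big(|\dot\eta|^2+\langle\Theta(t)\eta,\eta\rangle\big)\,dt,\qquad\Theta(t)=(1+\eps)\,\mathrm{Hess}\,U_t(y(t)).$$
Since $U_t$ is harmonic, $\mathrm{tr}\,\Theta=0$. Moreover $\Theta_0:=\Theta(0)\neq0$. Indeed, in a direction normal to a plane through the three bodies, the second derivative of the potential is $-(1-\mu)r_O^{-3}-\mu r_E^{-3}$.

Choose a bump function $\psi\geq0$ supported so close to $t=0$ that
$$k:=\int\psi\,\mathrm{tr}(\Theta\Theta_0)\,dt>0.$$
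Let $\zeta$ be a compactly supported function equal to $1$ near the support of $\psi$. With the standard basis $e_1,e_2,e_3$ and $\nu>0$, put $\eta_j=\zeta e_j-\nu\psi\,\Theta_0e_j$. Then
$$\sum_{j=1}^3Q(\eta_j)=3\int\dot\zeta^2\,dt-2k\nu+k'\nu^2,$$
where $k'$ depends neither on $\nu$ nor on $\zeta$. We first take $\nu$ small, and then let $\zeta$ decay so slowly that the sum is negative. Then $Q(\eta_j)<0$ for some $j$. \hfill$\square$

\begin{lemma}\label{time}
Given $r_1$ and $\eps_1$ there is $l>0$ such that every $\eps$-chord $x$ with $0\leq\eps\leq\eps_1$ spends $s$-time at most $4l(\ind(x)+1)$ in $\{|q|\leq r_1\}$.
\end{lemma}
\textbf{Proof: }Let $x|_I$ be an unstable arc. By density, a negative second variation is realized by a family
\begin{equation}\label{var}
x_\lambda(s)=e^{i\lambda\varphi(s)}\exp_{x(s)}\big(\lambda Y(s)\big),\qquad\text{traversed with the time }(1+\lambda\sigma(s))\,ds.
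\end{equation}
Here $Y$, $\varphi'$ and $\sigma$ are smooth and supported in the interior of $I$, and $\varphi=0$ to the left of $I$. We can use the same data along nearby orbits, after extending $Y$ to an $s$-dependent vector field. The second variation depends continuously on the orbit and on $\eps$, so instability on $I$ is an open condition.

The initial conditions of $\eps$-orbits with $\eps\leq\eps_1$ and $|q(0)|\leq r_1$ form a compact set. By Lemma~\ref{focus} there is therefore an $l$ such that each of these orbits has an unstable arc inside $[-l,l]$.

Now let $x$ be an $\eps$-chord. Among the times in $[l,S-l]$ at which $|q|\leq r_1$, choose a maximal collection $s_1,\dots,s_N$ with mutual distances greater than $2l$. We get $N$ disjoint unstable arcs. Apply their variations (\ref{var}) simultaneously, with independent parameters $\lambda_1,\dots,\lambda_N$. The end point of $x$ moves within its fibre, so the paths remain in $\M(A,B)$. Since $L$ is invariant, the change in $\A+\eps S$ is a sum of functions of one $\lambda_j$ each, all with negative second derivative at $0$. Hence $N\leq\ind(x)$. By maximality, the time spent in $\{|q|\leq r_1\}$ is at most $2l+4lN$. \hfill$\square$
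\\ \\
Far from the primaries a chord is slow, because it has to come back.

\begin{lemma}\label{slow}
Along an $\eps$-chord, $|p|^2\leq80(1+\eps)/|q|$ whenever $|q|\geq100$.
\end{lemma}
\textbf{Proof: }Suppose that this fails at $t=0$, and put $r=|y(0)|$ and $v=|\dot y(0)|$. Reversing time if necessary, we may assume that $\langle y(0),\dot y(0)\rangle\geq0$. As long as $|\dot y(t)-\dot y(0)|\leq v/5$, we have
$$|y(t)|\geq\frac{r+vt}{\sqrt2}-\frac{vt}5\geq\frac{r+vt}2.$$
In this region $|\nabla U_t|\leq4/|y|^2$, so
$$|\dot y(t)-\dot y(0)|\leq\int_0^\infty\frac{16(1+\eps)}{(r+vt)^2}\,dt=\frac{16(1+\eps)}{rv}<\frac v5.$$
Thus both estimates hold for all $t\geq0$. The orbit never reaches $\{|q|\leq2\}$, which contains both ends of the chord. This is a contradiction. \hfill$\square$
\\ \\
The next proposition takes the place of the contact condition.

\begin{prop}\label{key}
There are constants $\eps_1,C>0$, depending only on $\mu$ and $c$, such that every $\eps$-chord $x$ satisfies
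\begin{description}
\item[(i)] $\A(x)\geq S$, if $\eps\geq\eps_1$;
\item[(ii)] $\A(x)\leq CS$ and $\A(x)\leq C(\ind(x)+1)-\frac12|c|S$, if $0\leq\eps\leq\eps_1$.
\end{description}
\end{prop}
\textbf{Proof: }If the chord reaches $|q|=100$, then at that moment Lemma~\ref{slow} gives
$$c+\eps=H-\eps U\leq\tfrac12|p|^2+100|p|\leq\tfrac25(1+\eps)+100\sqrt{1+\eps}.$$
For large $\eps$ this is false, so the chord stays in the compact set $\{|q|\leq100\}$. There $|x'|^2=2\eps+O(1)$, and hence $L\geq1$ for large $\eps$. This determines $\eps_1$ and proves (i).

Let $\eps\leq\eps_1$. By Lemma~\ref{slow} there is $r_1$ such that $L=f\,(\frac12|p|^2+U+c)\leq c/2$ along the chord wherever $|q|\geq r_1$. Where $|q|\leq r_1$, the equation $K=\eps$ bounds $L$. Now (ii) follows from Lemma~\ref{time}. \hfill$\square$

\subsection{Deformation into sublevel sets}

We say that a map defined on the disk $D^j$, $j\geq0$, \emph{compresses into} a set if it is homotopic relative to $\partial D^j$ to a map into that set. We need the following fact from Morse theory.

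\begin{quote}
Let $F$ be a smooth function on a complete Hilbert manifold which satisfies the Palais--Smale condition at all levels in $[a-1,b+1]$. Suppose that all critical points at these levels have Fredholm Hessian and Morse index greater than $j$. Then every map $(D^j,\partial D^j)\to(\{F<b\},\{F<a\})$ compresses into $\{F<a\}$.
\end{quote}

For a Morse function this holds because only handles of index greater than $j$ are attached. The general case follows by the $C^2$-small perturbation of Marino and Prodi \cite{mp}, which preserves a lower bound on the indices; see also \cite[Chapter I]{chang}.

\begin{prop}\label{compress}
Let $a\geq2$, and suppose that $\M(A,B)$ contains no chord of action at least $a-1$. Then every map $\phi\colon(D^j,\partial D^j)\to(\M(A,B),\{\A<a\})$ compresses into $\{\A<a\}$.
\end{prop}
\textbf{Proof: }Choose $b>\max\{a,\max\A\circ\phi\}$, and let $\Lambda>\max\{b+1,\max S\circ\phi\}$. Then $\A_\Lambda=\A$ on the image of $\phi$.

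Let $x$ be a critical point of $\A_\Lambda$ with value in $[a-1,b+1]$. It is an $\eps$-chord with $\eps=\chi'(S-\Lambda)$. We have $S>\Lambda$, since otherwise $x$ would be a chord of action at least $a-1$. Hence $\A(x)\leq b+1<S$, and Proposition~\ref{key}(i) gives $\eps<\eps_1$. As $\chi\leq\chi'$, part (ii) yields
$$0<\A_\Lambda(x)\leq C(\ind(x)+1)-\tfrac12|c|\Lambda+\eps_1.$$
If $\Lambda$ is large enough, this forces $\ind(x)\geq j+2$. The Hessians of $\A_\Lambda$ and $\A+\eps S$ at $x$ differ by a form of rank at most one. So the index of $\A_\Lambda$ at $x$ is greater than $j$. By Lemma~\ref{ps} and the fact quoted above, $\phi$ compresses into $\{\A_\Lambda<a\}\subset\{\A<a\}$. \hfill$\square$

\subsection{Odd families of loops}

We use a symmetric mountain pass in the manner of Ambrosetti and Rabinowitz \cite{ar}. The involution $x\mapsto-x$ acts on $\M(O,O)$ and preserves $\A$. Let $o$ be the constant loop at $x_O$ with $S=1$. Denote by $\Gamma_n$ the set of continuous maps $h\colon[-1,1]^n\to\M(O,O)$ such that
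$$h(-z)=-h(z),\qquad h(0)=o,\qquad\A\circ h<0\ \text{ on }\partial[-1,1]^n.$$

\begin{lemma}\label{nonempty}
For every $n$ the set $\Gamma_n$ contains a map with values in $\M_\R$.
\end{lemma}
\textbf{Proof: }Take a large circle about the origin in the plane on which $U+c<0$. It encloses both primaries, so it lifts to a closed curve $\ell$ in $X_\R$. If we traverse $\ell$ with velocity $-Z$, its action is $\int W\,ds<0$. Join $x_O$ to $\ell$ by a path $\gamma$ in $X_\R$. For large $k$ the loop $\beta_+=\gamma\,\ell^k\gamma^{-1}$ has negative action. The involution acts by $-1$ on $\pi_1(X_\R)=\Z$. Hence $\beta=\beta_+\cdot(-\beta_+)$ is contractible in $X_\R$, and $\A(\beta)<0$.

Choose a path $\beta_r$, $0<r\leq1$, in $\M_\R$ with $\beta_1=\beta$, which for small $r$ is the constant loop of duration $r$. Let $\beta_0$ be the empty loop. Following Bangert \cite{bangert} we create the iterates of $\beta$ one at a time: put $\beta_{j+r}=\beta^j\beta_r$ for integers $j\geq1$ and $0\leq r\leq1$. Finally put $\beta_{-r}=-\beta_r$. Then $\A(\beta_r)$ is bounded above on $\R$ and tends to $-\infty$ as $|r|\to\infty$. For large $N$ the map
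$$h(z)=o\,\beta_{Nz_1}\cdots\beta_{Nz_n}$$
belongs to $\Gamma_n$. \hfill$\square$

\begin{lemma}\label{lower}
There is $s_0>0$ such that $\max\A\circ h\geq ms_0/2$ for every integer $m>1/s_0$ and every $h\in\Gamma_{8m}$.
\end{lemma}
\textbf{Proof: }Choose $d>0$ such that $W\geq1/2$ and $|Z|\leq1$ within distance $d$ of the fixed points. Consider a path of duration $s\leq d/2$ which starts at a fixed point. If it stays within distance $d$, its action is at least $s/2$. Otherwise $\int|x'+Z|\geq d/2$, and its action is at least $d^2/(8s)+cs$. So there is $s_0>0$ such that every path of duration $s\leq s_0$ starting at a fixed point has action at least $s/2$.

The map $F\colon X\to\C^4=\R^8$, $F[u,v]=(u_i\bar v_j)_{i,j}$, is odd and vanishes exactly at the fixed points. Let $\Omega$ be the set of $z$ in the open cube for which the duration $S$ of $h(z)$ is less than $ms_0$. It is a symmetric open neighbourhood of $0$. By the Borsuk--Ulam theorem the odd map
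$$z\mapsto\Big(F\big(h(z)(jS/m)\big)\Big)_{j=1,\dots,m-1}\in\R^{8m-8}$$
vanishes at some $z\in\partial\Omega$. The loop $h(z)$ then consists of $m$ pieces of duration at most $s_0$, each starting at a fixed point. Hence $\A(h(z))\geq S/2>0$. In particular $z$ is not on the boundary of the cube, so $S=ms_0$. \hfill$\square$
\\ \\
\textbf{Proof of Theorem~\ref{chords}(i): }Put $\delta=s_0/32$. For small $\rho$, every point of $X$ with $r_O\leq\rho$ is joined to $x_O$ by a unique short geodesic of unit speed. We take $\rho$ so small that $\int|L|\,ds<\delta/4$ along these geodesics, in either direction.

Fix one point over $A$ and one over $B$. Attaching their geodesics to the ends of a loop defines $\Phi\colon\M(O,O)\to\M(A,B)$. Attaching to a path the geodesics of its own end points defines $\Psi\colon\M(A,B)\to\M(O,O)$. Each of these maps changes the action by less than $\delta/2$. Retracting the attached pieces gives a homotopy from $\Psi\Phi$ to the identity, through maps which change the action by less than $\delta$.

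Suppose that for some $a_0\geq2$ there is no chord of action at least $a_0-1$ in $\M(A,B)$. We claim that for $a\geq a_0$
\begin{equation}\label{loss}
\text{every }\phi\colon(D^j,\partial D^j)\to(\M(O,O),\{\A<a\})\text{ compresses into }\{\A<a+\delta\}.
\end{equation}
Indeed, $\phi$ is homotopic relative to the boundary to $\Psi\Phi\phi$ with a collar attached. The collar is the above homotopy applied to $\phi|_{\partial D^j}$, and it lies in $\{\A<a+\delta\}$. By Proposition~\ref{compress} the map $\Phi\phi$ compresses into $\{\A<a+\delta/2\}$. Applying $\Psi$ proves (\ref{loss}).

Let $n=8m$, and take $h\in\Gamma_n$ by Lemma~\ref{nonempty}. Write $C^j=[-1,1]^j\times\{0\}\subset[-1,1]^n$. By induction on $j$ we deform $h$ within $\Gamma_n$ so that $\A\circ h<a_0+j\delta$ on $C^j$. For $j=0$ this holds because $\A(o)=1$. For the inductive step, note that $C^j\cap\{z_j\geq0\}$ is a disk whose boundary lies in $C^{j-1}\cup\partial C^n$. We compress $h$ on this disk by (\ref{loss}), and we use the mirror homotopy on the opposite half of $C^j$. The involution permutes the remaining open half cubes freely. So this homotopy extends to a homotopy of odd maps on $C^n$ which is constant on $\partial C^n$.

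In the end $\max\A\circ h<a_0+8m\delta=a_0+ms_0/4$. For large $m$ this contradicts Lemma~\ref{lower}. \hfill$\square$
\\ \\
In the plane the tidal matrix has positive trace, and the proof of Lemma~\ref{focus} breaks down. We use Struwe's monotonicity argument \cite{struwe,abb} in its place.
\\ \\
\textbf{Proof of Theorem~\ref{chords}(ii): }We display the energy as a superscript. With the physical duration $T=\int f\,ds\geq0$ we have
\begin{equation}\label{mono}
\A^{c'}-\A^{c}=(c'-c)T,\qquad S\leq\A^c+(1-c)T.
\end{equation}
Fix $c_1<0$. For each $m$ fix a map $h_m$ as in Lemma~\ref{nonempty}, for $n=8m$ and the energy $c_1$. For $c<c_1$ let $b_m(c)$ be the infimum of $\max\A^c\circ h$ over the continuous odd maps $h\colon[-1,1]^{8m}\to\M_\R$ which agree with $h_m$ at $0$ and on the boundary. These maps belong to $\Gamma_{8m}$ for the energy $c$, so $b_m(c)\to\infty$ as $m\to\infty$ by Lemma~\ref{lower}. The functions $b_m$ are nondecreasing. Hence at almost every $c<c_1$ all of them are differentiable. Fix such a $c$, and an $m$ with $b:=b_m(c)>2$. It suffices to show that $b$ is a critical value of $\A^c$ on $\M_\R$.

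Put $k=b_m'(c)+2$. For all small $\eta>0$ there is an admissible $h$ with $\max\A^{c+\eta}\circ h\leq b+k\eta$. Consider the points of its image at which $\A^c\geq b-\eta$. By (\ref{mono}) they satisfy $T\leq k+1$, and therefore $S\leq S_1$ with $S_1$ independent of $\eta$.

Suppose that $b$ is not a critical value. By Lemma~\ref{ps} there is $\nu\in(0,1)$ such that $\|\nabla\A^c\|\geq\nu$ on $\{|\A^c-b|\leq\nu,\ S\leq3S_1\}$. Take the equivariant vector field $-\nabla\A^c/(1+\|\nabla\A^c\|)$, multiplied by a cutoff function of $\A^c$ which is $0$ below $1$ and $1$ above $b-\nu$. Its time-one map turns $h$ into another admissible map, and it changes $\log S$ by at most $1$. The points considered above end up with action at most $\max\{b-\nu,\ b+k\eta-\nu^2/2\}$, and all other points stay below $b-\eta$. For small $\eta$ this contradicts the definition of $b$. \hfill$\square$

\section{Orbits winding around the primaries}\label{swind}

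In this section we work in the plane. We assume $\mu\leq1/2$, put $a=1-\mu$, and let $c\geq-a^2$. We lift orbits to the plane of the variable $w=w_1+iw_2$ from (\ref{elliptic}). The real axis covers the segment $[O,E]$, the points of $2\pi\Z$ lie over $E$, and the upper half plane is the universal cover of the complement of the segment. We use clockwise polar coordinates $q=re^{-i\psi}$. On the upper half plane, $\psi$ lifts to a function which equals $\pi n$ exactly on the line $w_1=\pi n$.

\subsection{An escaping orbit}

\begin{lemma}\label{escape}
The orbit of energy $c$ ejected from $E$ in the direction of the positive $q_1$-axis satisfies $\dot r>0$ for all $t>0$. Moreover $r\to\infty$ and $\dot\psi\to1$ as $t\to\infty$.
\end{lemma}
\textbf{Proof: }With $G=r^2\dot\psi$, the angular equation and the energy relation read
\begin{equation}\label{polar}
\dot G=2r\dot r+\partial_\psi U,\qquad\dot r^2=2c+r^2+2U-G^2/r^2.
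\end{equation}
For $r>a$ we expand in Legendre polynomials,
$$U=\sum_{k\geq0}\frac{m_kP_k(\cos\psi)}{r^{k+1}},\qquad m_k=\mu a^k+a(-\mu)^k.$$
Here $m_0=1$ and $m_1=0$, and all $m_k$ are nonnegative because $\mu\leq a$. It follows that $U(r,0)\geq1/r$, and that
$$D:=r^2\big(U(r,0)-U(r,\psi)\big)=\sum_{k\geq2}\frac{m_k\,(1-P_k(\cos\psi))}{r^{k-1}}$$
satisfies $D\geq0$ and $\partial_rD\leq0$. Put $M=\sqrt{G^2+2D}$. As long as $r>a$ and $\dot r>0$, equation (\ref{polar}) gives
$$\tfrac12\tfrac{d}{dt}M^2=2r\dot r\,G+\dot r\,\partial_rD\leq2r\dot r\,M,$$
so $M-r^2$ is nonincreasing.

We next look at the ejection. On $X_\R$ the metric and the function $W+\frac12|Z|^2$ are even in $w$, and $d\theta$ vanishes at $w=0$. Hence $w''(0)=0$, so that $w(s)=i\omega s+O(s^3)$ with $\omega>0$. Thus
$$q_1=a+\tfrac14\omega^2s^2+O(s^4),\qquad q_2=O(s^4),$$
and $f$ is of exact order $s^2$. For small $s>0$ we obtain $r>a$, $\dot r>0$ and $G=O(s)$. Since $r_E^2=(r-a)^2+2ar(1-\cos\psi)$, we also have $D=O(\psi^2/(r-a)^3)=O(s^2)$. So $M\to0$ as $s\to0$.

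Therefore $M\leq r^2-a^2$ as long as $\dot r>0$, and (\ref{polar}) gives
$$\dot r^2=2c+r^2+2U(r,0)-\frac{M^2}{r^2}\geq2(c+a^2)+\frac2r-\frac{a^4}{r^2}\geq\frac1r.$$
So $\dot r$ never vanishes, and $r\to\infty$. Finally $\partial_\psi U=O(r^{-3})$ for large $r$, and $dt\leq\sqrt r\,dr$. By (\ref{polar}) the function $G-r^2$ stays bounded, and hence $\dot\psi\to1$. \hfill$\square$

\subsection{Minimizing between barriers}

The use of barriers goes back to Whittaker and Birkhoff \cite{birkhoff}, and minimization over domains to Taimanov \cite{taimanov}. The effective potential satisfies
$$V:=\frac{r^2}2+U=(1-\mu)\Big(\frac{r_O^2}2+\frac1{r_O}\Big)+\mu\Big(\frac{r_E^2}2+\frac1{r_E}\Big)-\frac{\mu(1-\mu)}2\geq\frac{11}8.$$
Hence $V+c>0$, and the Jacobi metric
$$2(V+c)\,|dq|^2=2(V+c)\,r_Or_E\,|dw|^2$$
is a smooth Riemannian metric on the $w$-plane. Length, area and curvature now refer to this metric. By the Maupertuis principle, the orbits of energy $c$ are the curves which turn to the right with geodesic curvature $b=1/(V+c)$. The function $b$ is smooth, and it is positive except at the points of $\pi\Z$. The real axis is a geodesic, since $w\mapsto\bar w$ is an isometry.

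\begin{prop}\label{arc}
For every large $n$ there is an orbit of finite length in the open upper half plane whose ends are $0$ and $2\pi n$.
\end{prop}
\textbf{Proof: }The orbit of Lemma~\ref{escape} lifts to an embedded curve which starts at $0$ and stays in the open upper half plane. Let $\gamma_1$ be its arc up to the first intersection with the line $w_1=\pi n$. For large $n$ we have $\dot r>0$ and $\dot\psi>0$ there, which means $\dot w_2>0$ and $\dot w_1>0$. Reflecting $\gamma_1$ in this line and reversing time gives an orbit $\gamma_2$ which ends at $2\pi n$. The arcs $\gamma_1$, $\gamma_2$ and the base $[0,2\pi n]$ bound a compact triangle $\Delta$. It lies to the right of both arcs. Near its apex it is the intersection of the right hand sides of the two orbits.

Let $\mathbb H$ be the lower half plane. Among the sets $R$ of locally finite perimeter with $\mathbb H\subset R\subset\mathbb H\cup\Delta$ we minimize
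$$\mathcal F(R)=\mathrm{Per}(R)-\int_Rb,$$
where both terms are computed in a fixed large disk containing $\Delta$. A minimizer $R$ exists by compactness and lower semicontinuity.

We claim that near each point of $\Delta\setminus\{0,2\pi n\}$ the set $R$ minimizes $\mathcal F$ without constraints. This is clear at interior points. Let $R'$ differ from $R$ only in a small disk around a boundary point.

Suppose first that the point lies on $\gamma_i$. We embed this orbit in a local foliation by orbits. The left unit normal $N$ of the leaves satisfies $\mathrm{div}\,N=b$. If $D_i$ denotes the right hand side of the orbit, the divergence theorem on $R'\setminus D_i$ gives, locally,
$$\mathrm{Per}(R')-\mathrm{Per}(R'\cap D_i)\geq\int_{R'\setminus D_i}b.$$
So intersecting with $D_i$ does not increase $\mathcal F$. At the apex we do this for both values of $i$. Suppose next that the point lies on the base. The same argument with a foliation by geodesics gives $\mathrm{Per}(R'\cup\mathbb H)\leq\mathrm{Per}(R')$, and hence $\mathcal F(R'\cup\mathbb H)\leq\mathcal F(R')$ because $b\geq0$. In each case the modified set satisfies the constraints. Thus $\mathcal F(R)\leq\mathcal F(R')$, as claimed.

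On a Riemannian surface, the boundary of a local minimizer of $\mathcal F$ is a smooth embedded curve with curvature $b$ towards the set; see \cite{massari,morgan}. Hence
$$\Sigma=(\partial R\cap\Delta)\setminus\{0,2\pi n\}$$
is a one-manifold without boundary, of finite length, and closed in $\Delta\setminus\{0,2\pi n\}$. Traversed with $R$ on the right, its components are orbits.

The set $\Sigma$ does not meet the base. Near a common point it would be a graph $w_2=g(w_1)\geq0$, traversed from left to right. Since the real axis is a geodesic, the curvature equation takes the form $g''+\alpha_1g'+\alpha_0g=-\alpha_2b$, with bounded coefficients and $\alpha_2>0$. By the strong maximum principle $g$ would vanish on an interval. Then so would $b$, which is false.

Each component of $\Sigma$ is a circle, or an arc whose ends converge to points of $\{0,2\pi n\}$. Take a vertical line between $0$ and $2\pi n$ which is transverse to $\Sigma$. It starts in $R$ and ends outside $R$, so it meets $\Sigma$ an odd number of times. A circle, or an arc with both ends at the same point, meets it an even number of times. Hence some component joins $0$ and $2\pi n$. \hfill$\square$
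\\ \\
We can now prove the results of Section 2.
\\ \\
\textbf{Proof of Theorem~\ref{travel}: }The chords of Theorem~\ref{chords}(i) project to regularized orbits of energy $c$ from $A$ to $B$. Their action is unbounded, so $S$ is unbounded by Proposition~\ref{key}(ii). By Lemma~\ref{complete} the physical duration is unbounded as well. \hfill$\square$
\\ \\
\textbf{Proof of Theorems~\ref{main} and \ref{planar}: }The orbit of Proposition~\ref{arc} projects to a consecutive collision orbit from $E$ to $E$ which avoids $[O,E]$ and along which $\psi$ changes by $\pm2\pi n$. This proves Theorem~\ref{planar}(i). Planar orbits are orbits of the spatial problem, and we may interchange the primaries. So it remains to treat $c<0$.

By Theorem~\ref{chords} there are chords from $x_O$ to $x_O$ of arbitrarily large action. This holds in space for every $c<0$, and in the plane for almost every $c<0$. Each such chord projects to a finite chain of consecutive collision orbits, and its action is the sum of their actions. Suppose that there are only finitely many consecutive collision orbits of energy $c$. Then a chord of sufficiently large action runs through one of them twice. Since a collision-free arc determines its continuation, the corresponding regularized orbit is periodic. \hfill$\square$

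\section{Some Remarks}

\begin{rem}
For almost every $A$, and then for almost every $B$, the orbits of Theorem~\ref{travel} have no collisions. Indeed, the positions on orbits through a given primary are the values of a smooth map $S^2\times\R\to\R^3$. If $A$ is a regular value of both maps, then only countably many orbits through $A$ ever collide, and they cover a null set.
\end{rem}

\begin{rem}
We never assumed that $c$ is a regular value of $H$. Lemma~\ref{focus} applies to the Lagrange points as to any other orbit, so a chord which lingers near one of them has large index.
\end{rem}

\begin{rem}
Two questions are not settled here. For $\mu\leq1/2$ and $c<-(1-\mu)^2$ we do not exclude that all long chords run along finitely many periodic collision orbits, so the alternative remains in Theorem~\ref{main}. In the same range, our argument for the planar problem leaves out a null set of energies. By \cite{fz} there are no exceptional energies below the first critical value.
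\end{rem}

\end{document}
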